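\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mR}{\mathbb R}
\newcommand{\mC}{\mathbb C}
\newcommand{\mH}{\mathbb H}
\newcommand{\mK}{\mathbb K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bGr}{\mathbf{Gr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\sa}{\mathfrak{sa}}
\newcommand{\ad}{\mathfrak{ad}}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sm}{\wedge}
\newcommand{\td}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
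\newtheorem{prop}[equation]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title{Splitting Stiefel manifolds globally by a cubic inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schwede's global refinement of Miller's stable splittings of $O/O(m)$, $U/U(m)$ and $Sp/Sp(m)$, including the actions of the Galois groups. Both sides of the splitting map, by block matrix formulas, to the solution set of one cubic inequality. These maps are strictly natural, so they give global equivalences of orthogonal spectra directly. No filtration and no representability theorem is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Miller \cite{miller} split the Stiefel manifolds stably into Thom spaces over Grassmannians. Schwede \cite[Theorem 4.8]{stiefel} showed that the splittings of $O/O(m)$, $U/U(m)$ and $Sp/Sp(m)$ hold globally, that is, compatibly for all compact Lie groups, and that they respect the automorphisms of the scalars. His theorem has since become an input to the global Segal--Becker splitting \cite{brauer}. The aim of this note is to prove it by more elementary means.

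Let $\mK$ be $\mR$, $\mC$ or $\mH$, and let $G(\mK)$ be its group of $\mR$-algebra automorphisms. For a euclidean vector space $V$ put $V_\mK=V\otimes_\mR\mK$. The orthogonal $G(\mK)$-space $\bL/m$ sends $V$ to the space of $\mK$-linear isometric embeddings $V_\mK\to V_\mK\oplus\mK^m$. Its structure maps extend an embedding by the identity. According to the choice of $\mK$, it is called $\mathbf O/m$, $\mathbf U/m$ or $\mathbf{Sp}/m$. The global Thom space $(\bGr_k^\mK)^{\nu(k,m)\oplus\ad(k)}$ sends $V$ to the Thom space, over the Grassmannian of $k$-planes $L\subseteq V_\mK$, of the bundle with fibers $\Hom(L,\mK^m)\oplus\ad(L)$. Here $\ad(L)$ is the space of skew-adjoint endomorphisms of $L$. The following statement combines Theorem \ref{thm:main} and Proposition \ref{prop:same}.

\begin{maintheorem}
For every $m\geq 0$ there are an orthogonal $G(\mK)$-spectrum $\bX$ and $G(\mK)$-global equivalences
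\[ \Sigma^\infty_+\bL/m\ \xrightarrow{\ \simeq\ }\ \bX\ \xleftarrow{\ \simeq\ }\
\bigvee_{k\geq 0}\Sigma^\infty(\bGr_k^\mK)^{\nu(k,m)\oplus\ad(k)}\ . \]
The resulting isomorphism in the $G(\mK)$-global stable homotopy category is the morphism $\sum s^\mK_{k,m}$ of \cite[Theorem 4.8]{stiefel}.
\end{maintheorem}

The idea is to attach a self-adjoint Lagrange multiplier $Z$ to the equation $B^*B=1$ of the Stiefel manifold, and to study the solutions $(Z,B)$ of
\[ \td{Z+1,\,1-B^*B}+\|B+1\|^2\ \geq\ 0\ . \]
After one-point compactification, closed half-spaces do not count. The inequality is affine in $Z$, so only those $B$ with $B^*B=1$ contribute, and we find a suspension of the Stiefel manifold. It is quadratic in $B$, and from this side only the invertible $Z$ contribute. These fall into components according to the number $k$ of negative eigenvalues, and completing the square identifies the $k$-th component with the $k$-th Thom space. The global statement then follows from naturality and a cofinality argument.

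The only earlier proof of the global splitting that I know is the original one. It filters the Stiefel manifolds by eigenspaces, identifies the strata by a Cayley transform, obtains the homotopy extension property from Morse--Bott theory, and splits off top cells equivariantly. To globalize, it sets up a calculus of fractions and a triangulation for $G(\mK)$-global spectra, proves a representability theorem, and compares the $\mK$-Grassmannians with global classifying spaces. None of these steps is needed for the two equivalences above. Beyond textbook homotopy theory we quote two facts: the triangulability of semialgebraic sets and the equivariant suspension isomorphism. Since the eigenspace filtration never appears, we do not reprove the intermediate results of \cite{stiefel} about its stages.

Several ingredients come from earlier work. Suspending by the self-adjoint endomorphisms, and the decomposition \eqref{eq:decomposition}, are taken from Miller \cite{miller} and Crabb \cite{crabb}. Crabb also showed that the finite-dimensional splitting is equivariant, so in Theorem \ref{thm:finite} only the maps and the proof are new. Studying quadratic equations through the two projections of an inequality with multipliers is a method of Agrachev \cite{agrachev}; see also \cite{agrachev-lerario}. The extra term $\|B+1\|^2$, which removes the singular multipliers and thereby causes the splitting, restricts on the Stiefel manifold to Frankel's height function \cite{frankel}, up to normalization. Related decompositions are Vassiliev's resolution of the determinant variety \cite{vassiliev} and Ullman's tower \cite{ullman}. A non-equivariant proof of Miller's theorem by Weiss calculus is due to Arone \cite{arone}.

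\smallskip
{\bf Organization.}
Section \ref{sec:warmup} illustrates the idea for spheres. Section \ref{sec:unstable} contains the geometry. Section \ref{sec:stable} deduces the global splitting and then compares it with Schwede's. Section \ref{sec:limit} treats $m=\infty$. References to \cite{stiefel} use the published numbering.

\section{Warm-up: spheres}\label{sec:warmup}

This example is not used later. For the unit sphere $S^m\subset\mR^{1+m}$, with first basis vector $e$, the inequality reads
\[ z(1-\|b\|^2)+2(1+\td{e,b})\ \geq\ 0\ ,\qquad (z,b)\in\mR\times\mR^{1+m}\ . \]
For fixed $b\in S^m$ every $z$ is a solution, and for any other $b$ the solutions form a half-line. This accounts for $S^1\sm S^m_+$.

Now fix $z$ instead. For $z=0$ the solutions form a half-space. For $z>0$ they form the ball $\|zb-e\|\leq z+1$, and these balls shrink to the curve of their centers. For $z<0$ the condition is $\|zb-e\|\geq|z+1|$, and this region shrinks to its slice at $z=-1$, which is all of $\mR^{1+m}$. The curve and the slice compactify to $S^1\vee S^{1+m}$.

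\section{The unstable comparison}\label{sec:unstable}

We fix $\mK$ and $m$. In this section $W$ is a $\mK$-inner product space, i.e., a finite-dimensional right $\mK$-module with a positive-definite hermitian form.

\begin{notation}\label{not:basic}
The symbols $\Hom$ and $\End$ denote real vector spaces of $\mK$-linear maps. They carry the inner product $\td{A,B}=\tr(A^*B)$, where $\tr$ is the trace of the underlying $\mR$-linear map. We write $\sa(W)$ for the self-adjoint endomorphisms, and $P>0$ means that $P$ is self-adjoint and positive-definite. Any function of a given $Z\in\sa(W)$, such as a spectral projection, is a real polynomial in $Z$ and hence $\mK$-linear. So the real spectral theorem suffices for all three choices of $\mK$.

We put $W'=W\oplus\mK^m$ and regard $\End(W)$ as a subspace of $\Hom(W,W')$. In particular, $1$ also denotes the inclusion $W\to W'$. Then
\begin{equation}\label{eq:decomposition}
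\Hom(W,W')=\sa(W)\oplus\fe(W)\ ,\quad\text{where}\quad \fe(W)=\Hom(W,\mK^m)\oplus\ad(W)\ .
\end{equation}
We want to compare the spaces
\begin{align*}
M(W)&=\{B\in\Hom(W,W') : B^*B=1\}\ ,\\
E(W)&=\{(L,A) : L\subseteq W\text{ a $\mK$-subspace},\ A\in\fe(L)\}\ .
\end{align*}
The second is a vector bundle over the disjoint union of the Grassmannians of $W$. A superscript $+$ denotes one-point compactification, so $E(W)^+$ is a wedge of Thom spaces. Proper maps and proper homotopies extend to the compactifications.

Finally, let $G$ be a compact Lie group with a continuous homomorphism $\alpha:G\to G(\mK)$. We suppose that $G$ acts continuously on $W$ and on $\mK^m$ by $\mR$-linear isometries such that $g(x\lambda)=(gx)\cdot\alpha(g)(\lambda)$. It then acts on $\mK$-linear maps by conjugation, preserving composites, adjoints and traces. Hence every construction in this section is $G$-equivariant.
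\end{notation}

\begin{construction}
For $(Z,B)\in\sa(W)\times\Hom(W,W')$ we set
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi(Z,B)&=\td{Z+1,\,1-B^*B}+\|B+1\|^2\\
&=\td{Z,\,1-B^*B}+2\td{1,\,B+1}\ ,
\end{aligned}
\end{equation}
and we define $X(W)=\{(Z,B):\Phi(Z,B)\geq0\}$. There are proper maps
\[ \sa(W)\times M(W)\ \xrightarrow{\ i\ }\ X(W)\ \xleftarrow{\ j\ }\ \sa(W)\times E(W)\ . \]
The map $i$ is the inclusion. To define $j(Z,L,A)$ we use block matrices for $W=L\oplus L^\perp$ and $W'=L'\oplus L^\perp$:
\begin{equation}\label{eq:j}
j\left(\mat{Z_L}{Y^*}{Y}{Q},L,A\right)=\left(\mat{-1}{Y^*}{Y}{Q},\ \mat{Z_L+A}{0}{0}{1}\right).
\end{equation}
Both maps land in $X(W)$ because $\td{Z+1,1-B^*B}$ vanishes on their images. The map $j$ is proper by \eqref{eq:decomposition} and the compactness of Grassmannians.
\end{construction}

We omit $W$ from the notation for the rest of the section. Let $X^\times\subseteq X$ be the open subset where $Z$ is invertible.

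\begin{prop}\label{prop:cones}
The spaces $(X\setminus(\sa\times M))^+$ and $(X\setminus X^\times)^+$ are $G$-equivariantly contractible.
\end{prop}
\begin{proof}
In the first case we freeze $B\notin M$ and let $\xi=1-B^*B$ be the gradient of $\Phi$ in the variable $Z$. It is nonzero and independent of $Z$. In the second case we freeze a singular $Z$ and let $\xi=2(1-BZ)$ be the gradient in the variable $B$. Evaluating on a unit vector in $\ker Z$ shows that $\|\xi\|\geq2$.

In either case $\xi/\|\xi\|^2$ is a bounded smooth vector field on a euclidean space, so its flow exists for all times. The flow is equivariant, depends continuously on the frozen variable, and raises $\Phi$ at unit speed. It therefore identifies the complement in question with $N\times[0,\infty)$, where $N$ is its subspace $\{\Phi=0\}$. The compactification of this product is the cone $N^+\sm[0,\infty]$.
\end{proof}

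Let $D$ be the space of pairs $(Z,B)$ such that, for some subspace $L$ and some $P>0$ on $L^\perp$,
\[ Z=(-1_L)\oplus P\qquad\text{and}\qquad B|_{L^\perp}=P^{-1}\ . \]

\begin{prop}\label{prop:square}
The space $D$ is contained in $X^\times$, and the inclusion is a proper $G$-homotopy equivalence.
\end{prop}
\begin{proof}
An invertible $Z\in\sa$ is uniquely of the form $(-R^2)\oplus T^2$, with $R>0$ on a subspace $L$ and $T>0$ on $L^\perp$. The triple $(L,R,T)$ depends continuously on $Z$. Put
\[ a=B|_L\,R+R^{-1}\ ,\qquad b=B|_{L^\perp}T-T^{-1}\ ,\qquad c=R-R^{-1}\ . \]
Expanding the squares and comparing with the second line of \eqref{eq:Phi} gives
\[ \Phi=\|a\|^2+\|T+T^{-1}\|^2-\|b\|^2-\|c\|^2\ . \]
The function $r\mapsto r-r^{-1}$ is a homeomorphism $(0,\infty)\to\mR$. So $(L,T,a,b,c)$ are coordinates on the space of all pairs $(Z,B)$ with $Z$ invertible. They exhibit this space as a vector bundle over $D=\{b=0,\,c=0\}$, with fiber coordinates $(b,c)\in\Hom(L^\perp,W')\oplus\sa(L)$. By the formula for $\Phi$, the subspace $X^\times$ meets each fiber in a closed ball around $0$, whose radius is a continuous function $D\to[0,\infty)$. Scaling $(b,c)$ to zero is thus a proper deformation retraction.
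\end{proof}

\begin{prop}\label{prop:line}
The map $j:\sa\times E\to X$ is properly $G$-homotopic to a homeomorphism onto $D$.
\end{prop}
\begin{proof}
In the notation of \eqref{eq:j}, put $F=Z_L+A$ and write $Q=P-P^{-1}$ for a unique $P>0$. By \eqref{eq:decomposition}, $F$ is an arbitrary element of $\Hom(L,L')$, and $(L,F,Y,P)$ are coordinates on $\sa\times E$. For $t\in[0,1]$ and $u=1-t$ consider the straight-line homotopy
\[ j_t=\left(\mat{-1}{uY^*}{uY}{J},\ \mat{F}{0}{-tY}{H}\right),\qquad
J=P-uP^{-1},\quad H=u+tP^{-1}\ . \]
Then $j_0=j$, and $j_1$ is a homeomorphism onto $D$. The homotopy is proper, since a bound on $j_t$ bounds $F$, $Y=uY+tY$ and $Q=J-H+u$.

It remains to see that $j_t$ takes values in $X$. Substitution in \eqref{eq:Phi} gives
\[ \Phi\circ j_t=\|F+1\|^2+t^2\|Y\|^2+2ut\td{Y,HY}+\td{1+H,\ 2+J(1-H)}\ . \]
The first three terms are nonnegative because $H>0$. So is the last one, because $J(1-H)$ acts on the $p$-eigenspace of $P$ by the scalar
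\[ t(p-1)+ut(p^{-2}-p^{-1})\ \geq\ -1-\tfrac14\ .\qedhere \]
\end{proof}

We now use the triangulation theorem \cite[Theorem 9.2.1]{bcr}: a compact semialgebraic set has a finite triangulation in which finitely many prescribed closed semialgebraic subsets are subcomplexes.

\begin{theorem}\label{thm:finite}
On the fixed points of any closed subgroup of $G$, the maps
\[ S^{\sa(W)}\sm M(W)_+\ \xrightarrow{\ i^+\ }\ X(W)^+\ \xleftarrow{\ j^+\ }\ S^{\sa(W)}\sm E(W)^+ \]
become homotopy equivalences after one suspension.
\end{theorem}
\begin{proof}
We may assume that the subgroup is $G$. The sets $X^G$, $(\sa\times M)^G$ and $(X\setminus X^\times)^G$ are closed and semialgebraic in a euclidean space. By stereographic projection their compactifications are semialgebraic too. So $(X^+)^G$ is a finite complex, and the other two compactifications and the point $\infty$ are subcomplexes.

By Proposition \ref{prop:cones}, the quotient by the first subcomplex is contractible. The Puppe sequence then shows that the suspension of $(i^+)^G$ is a homotopy equivalence. By the same proposition the second subcomplex is contractible, so the collapse map $X^+\to(X^\times)^+$ is a homotopy equivalence on $G$-fixed points. Its composite with $j^+$ is a $G$-homotopy equivalence by Propositions \ref{prop:square} and \ref{prop:line}. Hence $(j^+)^G$ is a homotopy equivalence.
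\end{proof}

\section{The stable splitting}\label{sec:stable}

We recall the definitions. The homotopy groups of an orthogonal $G$-spectrum $\bY$ are
\[ \pi_n^G(\bY)=\colim_U\,[S^{U+n},\bY(U)]^G\ , \]
where $U$ runs through the finite-dimensional subrepresentations of a complete $G$-universe. For $n<0$ we only use those $U$ that contain a fixed trivial summand $\mR^{-n}$, and $U+n$ is its complement. A morphism of orthogonal $G(\mK)$-spectra is a {\em $G(\mK)$-global equivalence} if it induces isomorphisms on $\pi_*^G(\alpha^*-)$ for all continuous homomorphisms $\alpha:G\to G(\mK)$ from compact Lie groups \cite[Definition A.6]{stiefel}. Inverting these morphisms gives the {\em $G(\mK)$-global stable homotopy category}. For $\mK=\mR$ it is the global stable homotopy category of \cite{global}.

\begin{construction}[Naturality]
To a $\mK$-inner product space $W$ we assign the orthogonal spectra
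\[ \cM(W)=\Sigma^\infty M(W)_+\ ,\quad \cX(W)=\Omega^{\sa(W)}\Sigma^\infty X(W)^+\ ,\quad \cE(W)=\Sigma^\infty E(W)^+\ . \]
Thus $\cX(W)(U)=\map_*(S^{\sa(W)},S^U\sm X(W)^+)$. The maps $i^+$ and $j^+$ are adjoint to morphisms
\begin{equation}\label{eq:cospan}
\cM(W)\ \longrightarrow\ \cX(W)\ \longleftarrow\ \cE(W)\ .
\end{equation}

Let $\psi:W_1\to W_2$ be a $\mK$-linear isometric embedding, which we write as an inclusion. It acts on $M$ by $B\mapsto B\oplus1$ and on $E$ by $(L,A)\mapsto(L,A)$. Extension by zero gives a decomposition $\sa(W_2)=\sa(W_1)\oplus\fc(\psi)$, where $\fc(\psi)$ consists of the elements whose $\End(W_1)$-block vanishes. For $Z'\in\fc(\psi)$, formula \eqref{eq:Phi} gives
\[ \Phi(Z+Z',B\oplus1)=\Phi(Z,B)+4\dim_\mR(W_2/W_1)\ . \]
So we obtain a closed embedding
\[ \psi_*:X(W_1)\times\fc(\psi)\to X(W_2)\ ,\qquad ((Z,B),Z')\mapsto(Z+Z',B\oplus1)\ . \]
We let $\psi$ act on $\cX$ by $h\mapsto(S^U\sm\psi_*^+)\circ(h\sm S^{\fc(\psi)})$. This is functorial because $\fc(\psi'\psi)=\fc(\psi)\oplus\fc(\psi')$. It is continuous in $\psi$ because the $\fc(\psi)$ form a vector bundle over the compact space of embeddings, and the $\psi_*$ combine to a proper map.

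The morphisms \eqref{eq:cospan} are strictly natural. Indeed, this amounts to the equations
\[ i(Z+Z',B\oplus1)=\psi_*(i(Z,B),Z')\ ,\qquad j(Z+Z',L,A)=\psi_*(j(Z,L,A),Z')\ . \]
The first holds by definition. The second holds because $L\subseteq W_1$, so that adding $Z'$ does not change the block $Z_L$ in \eqref{eq:j}.
\end{construction}

\begin{construction}[Diagonals]
Let $\bL$ be the category of euclidean vector spaces and linear isometric embeddings. A continuous functor $\cF$ from $\bL$ to orthogonal $G(\mK)$-spectra has a {\em diagonal} $\Delta\cF$. This is the orthogonal $G(\mK)$-spectrum with values $(\Delta\cF)(V)=\cF(V)(V)$, diagonal $O(V)$-actions, and structure maps
\[ S^U\sm\cF(V)(V)\ \longrightarrow\ \cF(V)(U\oplus V)\ \longrightarrow\ \cF(U\oplus V)(U\oplus V)\ . \]
Given $\alpha:G\to G(\mK)$ and a $G$-representation $V$, we let $G$ act on the spectrum $\cF(V)$ through both $\alpha$ and $V$. There is then a natural isomorphism
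\begin{equation}\label{eq:cofinal}
\pi_n^G(\alpha^*\Delta\cF)\ \cong\ \colim_V\,\pi_n^G(\cF(V))\ .
\end{equation}
Indeed, the right side is the colimit of $[S^{U+n},\cF(V)(U)]^G$ over all pairs $(U,V)$ of subrepresentations of the universe. The left side is the colimit over the cofinal subset where $U=V$.

The group $G(\mK)$ acts on $V_\mK$ and on $\mK^m$ through the scalars. So setting $W=V_\mK$ turns $\cM$, $\cX$ and $\cE$ into functors of this kind. The suspension spectrum of a based orthogonal space $K$ has the values $S^V\sm K(V)$. Hence, by definition,
\[ \Delta\cM=\Sigma^\infty_+\bL/m\qquad\text{and}\qquad
\Delta\cE=\bigvee_{k\geq0}\Sigma^\infty(\bGr_k^\mK)^{\nu(k,m)\oplus\ad(k)}\ . \]
We put $\bX=\Delta\cX$.
\end{construction}

\begin{theorem}\label{thm:main}
The morphisms $\Delta\cM\to\bX\leftarrow\Delta\cE$ induced by \eqref{eq:cospan} are $G(\mK)$-global equivalences.
\end{theorem}
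\begin{proof}
Fix $\alpha:G\to G(\mK)$. By \eqref{eq:cofinal} it suffices to show that the morphisms \eqref{eq:cospan} induce isomorphisms on $\pi_*^G$ when $W=V_\mK$ for a $G$-representation $V$. Here $g$ acts on $W$ by $g\otimes\alpha(g)$, so we are in the setting of Notation \ref{not:basic}. The first morphism is the composite
\[ \Sigma^\infty M_+\ \longrightarrow\ \Omega^{\sa}\Sigma^\infty(S^{\sa}\sm M_+)\
\xrightarrow{\ \Omega^{\sa}\Sigma^\infty i^+\ }\ \Omega^{\sa}\Sigma^\infty X^+\ . \]
For every orthogonal $G$-spectrum $\bY$ and every $G$-representation $U$, the unit $\bY\to\Omega^U(\bY\sm S^U)$ is an isomorphism on $\pi_*^G$ \cite[Proposition 3.1.25 (ii)]{global}. This settles the left arrow.

If $U^G\neq0$, then $S^U\sm i^+$ is a weak $G$-equivalence by Theorem \ref{thm:finite}. It thus induces a bijection on $[S^{U+n}\sm S^{\sa},-]^G$, since representation spheres are $G$-CW-complexes. Such $U$ are cofinal, which settles the right arrow. The same argument applies to $E^+$ and $j^+$.
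\end{proof}

This completes the proof of the splitting. It remains to check that our isomorphism $\Delta\cE\cong\Delta\cM$ is the one specified in \cite{stiefel}, whose definition we recall.

Take $W=\mK^k$, let $G$ be the semidirect product of its isometry group with $G(\mK)$, and write $\pi^G_\fe=\pi_0^G\Omega^{\fe(W)}$. For $B\in\Hom(W,W')$ put $R=(B^*B)^{1/2}$. In the formulas below the value is $\infty$ wherever the logarithm is undefined. The collapse map
\[ \tau:S^{\sa(W)}\sm S^{\fe(W)}=S^{\Hom(W,W')}\to S^{\sa(W)}\sm M(W)_+\ ,\quad B\mapsto(-\log R,\ BR^{-1})\ , \]
represents a class in $\pi^G_\fe(\cM(W))$. The inclusion $S^{\fe(W)}\to E(W)^+$ of the summand $L=W$ represents a class in $\pi^G_\fe(\cE(W))$. Push both classes forward along the equivariant embedding $\zeta:W\to W\otimes_\mR\mK$ of \cite{stiefel}, and then to the diagonals by \eqref{eq:cofinal}. The results are Schwede's class $\td{t_{k,m}}$, viewed in $\Sigma^\infty_+\bL/m$, and his tautological class. His morphism $s^\mK_{k,m}$ is characterized by sending the tautological class to $\td{t_{k,m}}$; see \cite[Construction 4.4 and (4.6)]{stiefel}.

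\begin{prop}\label{prop:same}
The isomorphism of Theorem \ref{thm:main} sends the $k$-th tautological class to $\td{t_{k,m}}$. So it restricts to $s^\mK_{k,m}$ on the $k$-th summand.
\end{prop}
\begin{proof}
By naturality it suffices to show that the two classes have the same image in $\pi^G_\fe(\cX(W))$. This is the group of stable $G$-maps from $S^{\Hom(W,W')}$ to $X(W)^+$, and the images are represented by $B\mapsto(-1,B)$ and by $i^+\tau$. These two maps are joined by the successive homotopies
\[ (-1-\log(1-t+tR),\ B)\ ,\quad (-1-\log R,\ BR^{-t})\ ,\quad (t-1-\log R,\ BR^{-1})\ . \]
Each formula is proper on the open set of pairs $(t,B)$ where it is defined, so it gives a based $G$-homotopy. The third stays in $\sa(W)\times M(W)$. Along the first two, both entries of the inner product in the first line of \eqref{eq:Phi} are functions of $R$. They are nonnegative on eigenvalues $r\leq1$ of $R$ and nonpositive on eigenvalues $r\geq1$. Hence $\Phi\geq0$ throughout.
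\end{proof}

\section{The limit case}\label{sec:limit}

The inclusions $\mK^m\subset\mK^{m+1}$ preserve $\Phi$ and commute with $i$, $j$ and $\psi_*$. They induce levelwise closed embeddings on all three spectra of Theorem \ref{thm:main}. Since spheres are compact, equivariant homotopy groups commute with sequential colimits along such embeddings. The colimit over $m$ therefore consists of $G(\mK)$-global equivalences
\[ \Sigma^\infty_+\bL/\infty\ \xrightarrow{\ \simeq\ }\ \colim_m\bX\ \xleftarrow{\ \simeq\ }\
\bigvee_{k\geq0}\Sigma^\infty(\bGr_k^\mK)^{\nu(k,\infty)\oplus\ad(k)}\ . \]
This splits $\bL/\infty$ as in \cite[Section 5]{stiefel}, without the $\lim^1$ indeterminacy of the construction given there.

\end{document}
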